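\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\sw}{\mathrm{sw}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcW}{\mathcal{W}}

\title{District-Fair Participatory Budgeting by Elementary Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In participatory budgeting, a set of projects is district-fair if every district likes it at least as much as anything the district could buy with its own share of the budget. Hershkowitz, Kahng, Peters and Procaccia showed that fairness up to one project and nearly optimal welfare can be achieved in polynomial time by overspending about $64.7\%$ of the budget, or about a $1/e$ fraction with randomization. Their proofs depend on general algorithms for submodular maximization under packing and covering constraints. We give a short, self-contained proof that instead rounds the natural linear program. It yields a deterministic algorithm that overspends by at most a $1/e+\eps$ fraction and loses no welfare, which implies both results. We also give a short proof of their theorem on lotteries, with exact fairness in expectation.
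\end{abstract}

\section{Introduction}

Participatory budgeting lets the residents of a city decide by vote which public projects are built. A city can give each district a share of the money to spend alone, but this undervalues projects that serve several districts. It can also pool the money and maximize social welfare, but then some districts may get nothing.

\citet{HKPP21} proposed to pool the money while promising each district the utility it could have bought alone. They call this promise \emph{district fairness}, and they show that computing the best welfare $\OPT$ of a district-fair outcome within the budget $b$ is NP-hard. Their main deterministic theorem relaxes the promise to district fairness up to one project (DF1). For every constant $\eps>0$, it finds in polynomial time a DF1 outcome with welfare at least $(1-\eps)\OPT$ and cost at most $(1.647+\eps)b$. A randomized version has cost at most $(1+1/e+\eps)b$ with high probability.

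Most of the work behind these guarantees is done by two theorems of \citet{MSSU18} about arbitrary monotone submodular functions. Yet costs and utilities in the budgeting problem are additive. This suggests a question:
\begin{quote}
\emph{Can the guarantees for district fairness be derived directly from additivity?}
\end{quote}

\paragraph{Our Results.}
We show that they can. Our main result (Theorem~\ref{thm:df1}) is a deterministic polynomial-time algorithm that returns a DF1 outcome with welfare at least $\OPT$ and cost at most $(1+1/e+\eps)b$. It implies both the deterministic and the randomized theorem above.

The proof rests on one explicit formula, which bounds the money needed to make an outcome DF1. At any feasible point of the natural linear program (LP), the formula is at most $b/e$, because $1-a\le e^{-a}$. When one project is traded against another, the formula is a concave quadratic, so the point can be rounded two coordinates at a time. We use no submodular optimization and no concentration bounds. The only outside result we need is that LPs with rational data can be solved in polynomial time \citep{Kha79}.

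The other principal algorithm of \citet{HKPP21} uses multiplicative weights to find a lottery over budget-feasible outcomes of welfare at least $\OPT$ that is fair in expectation up to an additive $\eps$. We obtain such a lottery with $\eps=0$ by decomposing a flow into paths (Theorem~\ref{thm:lottery}). The two proofs are independent of each other.

\paragraph{Related Work.}
The closest work is that of \citet{HKPP21}, and we know of no other proof of their DF1 theorems. We keep their plan of first finding an outcome that is cheap to complete and then completing it; Lemma~\ref{lem:complete} plays the role of their completion lemma. They define the cost of completion by a fractional knapsack problem, observe that the resulting savings are submodular, and invoke \citet{MSSU18}. The deterministic algorithm there is a greedy dynamic program analyzed by a factor-revealing LP. The randomized one combines a specialized enumeration, the continuous greedy algorithm and randomized rounding. Lemmas~\ref{lem:start} and~\ref{lem:round} below replace these steps. The LP that we round also appears in \citet{HKPP21}, who show that its integrality gap is unbounded. That gap concerns exact fairness with no overspending, so it does not apply here.

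Our rounding step is the \emph{pipage rounding} of \citet{AS04}, who used a potential of product form to obtain the ratio $1-1/e$ for maximum coverage, including under a knapsack constraint. \citet{ALSVW24} use a randomized form of pairwise rounding in participatory budgeting. Measuring items against the demand left over by a fixed set is the idea behind the knapsack-cover inequalities of \citet{CFLP00}, and guessing a few items of an optimal solution goes back at least to \citet{Sah75}. What we add is a potential that makes pipage rounding apply to DF1.

For lotteries, we use the standard representation of a dynamic program as a flow LP \citep{MRC90}; see \citet{Kai11} for the case of knapsack. \citet{KS18} use LPs to compute approximately max-min lotteries over knapsack solutions.

\section{Formal Problem, Notation and Definitions}

We work in the model of \citet{HKPP21}. An instance has projects $\mcP=\{x_1,\dots,x_m\}$, districts $d_1,\dots,d_k$, and a budget $b>0$ split into shares $b_i\ge0$ with $\sum_i b_i=b$. Project $x$ has a cost $c(x)\in\mathbb{Z}_{\ge0}$ and gives district $d_i$ utility $\sw_i(x)\in\mathbb{Z}_{\ge0}$. Its social welfare is $\sw(x):=\sum_i\sw_i(x)$. We delete projects that no district values, so that $\sw(x)>0$ for all $x$.

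An \emph{outcome} is a set $W\subseteq\mcP$, and a \emph{fractional outcome} is a vector $y\in[0,1]^m$. We identify an outcome with its indicator vector and extend $c$, $\sw_i$ and $\sw$ linearly; for example, $c(y)=\sum_j y_j\,c(x_j)$. An outcome is \emph{budget-feasible} if it costs at most $b$.

Let $W_i$ maximize $\sw_i$ among outcomes of cost at most $b_i$, and put $f_i:=\sw_i(W_i)$. We choose $W_i$ to contain only projects of positive utility to $d_i$. As in the original model, costs and utilities are bounded by a polynomial in $m$ and $k$, and the numbers $f_i$ are taken as known, since the usual knapsack dynamic program computes them.

\begin{definition}[District Fairness]
An outcome $W$ is district-fair if $\sw_i(W)\ge f_i$ for every $i$. A district-fair lottery is a distribution $\mcW$ over budget-feasible outcomes with $\mathbb{E}_{W\sim\mcW}[\sw_i(W)]\ge f_i$ for every $i$.
\end{definition}

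Among the budget-feasible district-fair outcomes, of which $\bigcup_i W_i$ is one, fix an outcome $W^*$ of largest welfare. Write $\OPT:=\sw(W^*)$.

\begin{definition}[DF1]
An outcome $W$ is DF1 for $d_i$ if
\[
\sw_i(W)+\max_{x\in\mcP\setminus W}\sw_i(x)\ge f_i,
\]
where an empty maximum is $0$. It is DF1 if this holds for all districts.
\end{definition}

If $W$ is DF1 for $d_i$, then so is every superset of $W$: the project attaining the maximum either lies in the superset or can still be added to it.

\section{Optimal Lottery with Exact District Fairness}

We begin with lotteries, for which neither fairness nor the budget has to be approximated.

\begin{theorem}\label{thm:lottery}
One can compute in $\mathrm{poly}(m,k)$ time a district-fair lottery in which every outcome has welfare at least $\OPT$.
\end{theorem}

The idea is to view outcomes as paths through a knapsack table. Lotteries then become flows, and fairness in expectation becomes a set of linear constraints.

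\begin{proof}
Form an acyclic graph of polynomial size on the integer triples $(j,\gamma,\sigma)$ with $0\le j\le m$, $0\le\gamma\le c(\mcP)$ and $0\le\sigma\le\sw(\mcP)$. From $(j-1,\gamma,\sigma)$ draw an arc to $(j,\gamma,\sigma)$ that \emph{skips} $x_j$, and an arc to $(j,\gamma+c(x_j),\sigma+\sw(x_j))$, if this node exists, that \emph{buys} $x_j$. The source is $(0,0,0)$. Given a target $B$, the sinks are the nodes $(m,\gamma,\sigma)$ with $\gamma\le b$ and $\sigma\ge B$. Source--sink paths correspond exactly to budget-feasible outcomes of welfare at least $B$.

Consider the LP that asks for a unit flow from the source to the sinks such that $\sw_i(y)\ge f_i$ for all $i$, where $y_j$ is the total flow on arcs that buy $x_j$. For $B=\OPT$, the path of $W^*$ is a solution. Find the largest $B\in\{0,\dots,\sw(\mcP)\}$ for which there is a solution, so that $B\ge\OPT$.

Decompose this solution by repeatedly finding a source--sink path with positive flow on all its arcs and removing as much flow along it as possible. Each round empties an arc. As the graph is acyclic, this writes the flow as a convex combination of polynomially many paths, that is, as a lottery. The lottery funds $x_j$ with probability $y_j$, so the expected utility of $d_i$ is $\sw_i(y)\ge f_i$.
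\end{proof}

\section{Optimal DF1 Outcome by Rounding}

We now turn to the main theorem, which produces a single outcome and allows some overspending.

\begin{theorem}\label{thm:df1}
For every constant $\eps>0$, a deterministic $\mathrm{poly}(m,k)$-time algorithm computes a DF1 outcome $W$ with
\[
\sw(W)\ge\OPT \qquad\text{and}\qquad c(W)\le\Bigl(1+\frac1e+\eps\Bigr)b.
\]
\end{theorem}

Already for $\eps=1/4$ the cost is below $1.62\,b$, which gives the $1.647$ theorem of \citet{HKPP21}. As they point out, overspending can be avoided by shrinking the shares first. Let $\mcI(\beta)$ be the instance in which $b$ and all $b_i$ are multiplied by $\beta$, and let $\OPT(\beta)$ be its optimum. Theorem~\ref{thm:df1}, applied to $\mcI(\beta)$ with a small enough $\eps$, gives the following.

\begin{corollary}
For every rational constant $0<\beta<1/(1+1/e)$, a deterministic $\mathrm{poly}(m,k)$-time algorithm computes an outcome of cost at most $b$ that is DF1 for $\mcI(\beta)$ and has welfare at least $\OPT(\beta)$.
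\end{corollary}

To prove Theorem~\ref{thm:df1}, we define a \emph{reserve} of money for each district. We show that the reserve pays for making an outcome DF1, that it is small at a fair fractional outcome, and that cost plus reserves barely grows under rounding. We first sort projects by their cost per unit of utility.

\begin{definition}[Prices and Gaps]
The price of project $x$ for $d_i$ is $c(x)/\sw_i(x)$, or $\infty$ if $\sw_i(x)=0$. For real $t\ge0$, let $A_i(t)$ be the set of projects of price at most $t$, and let $g_i(t):=f_i-\sw_i(A_i(t))$ be the gap that these projects leave. Let $T_i$ be the set of $t\ge0$ for which $A_i(t)$ is not DF1 for $d_i$.
\end{definition}

A project $x$ of finite price lies outside $A_i(t)$ exactly when $t<c(x)/\sw_i(x)$. Hence every set $X$ of such projects satisfies
\begin{equation}\label{eq:cost}
c(X)=\int_0^\infty \sw_i\bigl(X\setminus A_i(t)\bigr)\,dt.
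\end{equation}

\begin{definition}[Reserve]
The reserve of $d_i$ at a fractional outcome $y$ is
\begin{equation}\label{eq:reserve}
R_i(y):=\int_{T_i} g_i(t)\prod_{x_j\notin A_i(t)}\Bigl(1-y_j\,\frac{\sw_i(x_j)}{g_i(t)}\Bigr)\,dt.
\end{equation}
\end{definition}

For $t\in T_i$, the failure of DF1 says that $g_i(t)>\max_{x\notin A_i(t)}\sw_i(x)\ge0$. Thus every factor of the product lies in $(0,1]$, and $R_i$ is nonnegative and nonincreasing in each coordinate.

The reserve is also easy to compute. The set $A_i(t)$ changes only when $t$ is a price, and it is DF1 for $d_i$ once it contains all projects of finite price. So $T_i$ consists of at most $m$ bounded intervals on which the integrand is constant, and \eqref{eq:reserve} is a sum of at most $m$ explicit terms.

Our first lemma explains the name.

\begin{lemma}[Completion]\label{lem:complete}
Given an outcome $W$ and a district $d_i$, one can compute in polynomial time a set $C_i$ with $c(C_i)\le R_i(W)$ such that $W\cup C_i$ is DF1 for $d_i$.
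\end{lemma}

\begin{proof}
Add the projects outside $W$ in nondecreasing order of price, stopping as soon as the outcome is DF1 for $d_i$. Let $C_i$ be the set added. It contains only projects of finite price, since all such projects together give utility at least $f_i$.

We compare the integrand of \eqref{eq:cost} for $X=C_i$ with that of \eqref{eq:reserve}. Fix $t$, and write $A=A_i(t)$ and $g=g_i(t)$. If $C_i\subseteq A$, then $t$ contributes nothing to \eqref{eq:cost}. Otherwise the last project added, say $z$, has price above $t$, and so
\[
A\subseteq (W\cup C_i)\setminus\{z\}.
\]
The set on the right is not DF1 for $d_i$, because we did not stop there. It follows that $t\in T_i$ and that $\sw_i(W\cup C_i)<f_i$. Since $W\cup C_i$ is the disjoint union of $A$, $W\setminus A$ and $C_i\setminus A$,
\[
\sw_i(C_i\setminus A)\;<\;g-\sw_i(W\setminus A)\;\le\;g\prod_{x\in W\setminus A}\Bigl(1-\frac{\sw_i(x)}{g}\Bigr).
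\]
The last step uses $1-\sum_j a_j\le\prod_j(1-a_j)$ for $a_j\in[0,1]$. The right-hand side is the integrand of $R_i(W)$, so integrating gives $c(C_i)\le R_i(W)$.
\end{proof}

Next, a district that is satisfied fractionally needs only a $1/e$ fraction of its share in reserve.

\begin{lemma}\label{lem:start}
If a fractional outcome $y$ has $\sw_i(y)\ge f_i$, then $R_i(y)\le b_i/e$.
\end{lemma}

\begin{proof}
Fix $t\in T_i$. We have
\[
\sum_{x_j\notin A_i(t)}y_j\,\sw_i(x_j)\;\ge\;\sw_i(y)-\sw_i(A_i(t))\;\ge\;g_i(t).
\]
By $1-a\le e^{-a}$, the product in \eqref{eq:reserve} is therefore at most $1/e$. Moreover, $g_i(t)=\sw_i(W_i)-\sw_i(A_i(t))\le\sw_i(W_i\setminus A_i(t))$. By \eqref{eq:cost},
\[
R_i(y)\le\frac1e\int_0^\infty\sw_i\bigl(W_i\setminus A_i(t)\bigr)\,dt=\frac{c(W_i)}{e}\le\frac{b_i}{e}.\qedhere
\]
\end{proof}

It remains to round. We keep track of the money that is either spent or held in reserve,
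\[
\Phi(y):=c(y)+\sum_i R_i(y).
\]

\begin{lemma}[Rounding]\label{lem:round}
Let $\delta\ge0$, and let $y$ be a rational fractional outcome such that $c(x_j)\le\delta$ whenever $0<y_j<1$. One can compute in polynomial time an outcome $W$ with $\sw(W)\ge\sw(y)$ and $\Phi(W)\le\Phi(y)+\delta$.
\end{lemma}

\begin{proof}
Suppose that two coordinates $y_j$ and $y_h$ lie strictly between $0$ and $1$. Consider replacing them by
\[
y_j+\frac{s}{\sw(x_j)}\qquad\text{and}\qquad y_h-\frac{s}{\sw(x_h)},
\]
where $s$ ranges over the closed interval around $0$ on which both stay in $[0,1]$. Welfare does not depend on $s$, and cost is affine in $s$. For each $i$ and $t$, the integrand of \eqref{eq:reserve} has the form $K(p-us)(q+vs)$ with $K,u,v\ge0$. Its coefficient of $s^2$ is $-Kuv\le0$. Thus $\Phi$ is concave in $s$, and at one endpoint of the interval it is no larger than at $s=0$. Move to that endpoint, which makes at least one more coordinate integral.

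After at most $m$ such steps, at most one fractional coordinate remains. If there is one, raise it to $1$. This does not lower welfare, does not raise any reserve, and costs at most $\delta$.

All numbers keep polynomial length: if $D$ is a common denominator of the initial coordinates, then each step $s$ and each product $y_j\,\sw(x_j)$ is an integer multiple of $1/D$ throughout.
\end{proof}

The theorem follows by applying the three lemmas to a solution of the natural LP.

\begin{proof}[Proof of Theorem~\ref{thm:df1}]
Call a project \emph{large} if it costs more than $\eps b$. For each of the $m^{O(1/\eps)}$ sets $L$ of at most $1/\eps$ large projects, solve the LP
\begin{align*}
\max_{y\in[0,1]^m}\quad &\sw(y)\\
\text{s.t.}\quad &c(y)\le b,\\
&\sw_i(y)\ge f_i &&\text{for all } i,\\
&y_j=1 &&\text{for all } x_j\in L,\\
&y_j=0 &&\text{for all large } x_j\notin L.
\end{align*}
Let $y$ be the best solution found over all $L$. Since $W^*$ contains at most $1/\eps$ large projects, it is feasible for one of these LPs, and so $\sw(y)\ge\OPT$. By Lemma~\ref{lem:start}, $\Phi(y)\le b+\sum_i b_i/e=(1+1/e)b$.

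No large project is fractional in $y$, so Lemma~\ref{lem:round} with $\delta=\eps b$ gives an outcome $W'$ with $\sw(W')\ge\OPT$ and $\Phi(W')\le(1+1/e+\eps)b$. Apply Lemma~\ref{lem:complete} to $W'$ once for each district, and return $W:=W'\cup C_1\cup\dots\cup C_k$. This outcome is DF1 because it contains each $W'\cup C_i$. Its welfare is at least $\OPT$, and
\[
c(W)\le c(W')+\sum_i R_i(W')=\Phi(W')\le\Bigl(1+\frac1e+\eps\Bigr)b.\qedhere
\]
\end{proof}

\section{Discussion}

The relaxation to DF1 does two jobs in our proof. It lets the completion stop before it overshoots $f_i$. It also restricts the reserve to thresholds at which no single project can close the gap. This keeps the factors in \eqref{eq:reserve} positive, and it is why the natural fairness constraints suffice without knapsack-cover inequalities.

Guessing large projects serves only to pay for the last fractional coordinate. Without it, a single LP gives a DF1 outcome whose welfare is at least the fractional optimum and whose cost is at most $(1+1/e)b+\max_x c(x)$.

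\citet{HKPP21} ask whether the overspending can be brought below $1/e$ in polynomial time, and we do not settle this. Lemma~\ref{lem:complete} charges for the whole remaining gap although the completion may stop one project short of it, so an improvement might start there.

\end{document}
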